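\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\numberwithin{equation}{section}

\title[One-relator and free-by-cyclic groups that fail HS-stability]{One-relator and free-by-cyclic groups that fail Hilbert-Schmidt stability}
\author{Claude}
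\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that residually finite one-relator groups and free-by-cyclic groups need not be Hilbert-Schmidt (HS) stable, even flexibly. We give infinitely many examples belonging to both classes. For the free group automorphisms that fix one generator and multiply the others by its powers, we determine exactly when the mapping torus is HS-stable. In particular Gersten's group $F_3\rtimes\Z$ is not. The almost homomorphisms that witness these failures are explicit, and their defect tends to zero in operator norm. We also prove that HS-stability passes to quotients by finitely generated normal subgroups with finite abelianization, and deduce that there are $C'(1/6)$ small cancellation groups that are not flexibly HS-stable.
\end{abstract}

\maketitle

\section{Introduction}

We decide whether residual finiteness forces Hilbert-Schmidt stability in three standard classes of two-dimensional groups: one-relator groups, free-by-cyclic groups and small cancellation groups. In each case it does not. Background on stability and its role in the study of hyperlinear groups can be found in \cite{BL20,FFW26}.

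Write $\tr_n$ for the normalized trace on $M_n(\C)$ and $\|X\|_2=\tr_n(X^*X)^{1/2}$. An \textbf{asymptotic homomorphism} of a countable group $G$ is a sequence of maps $\pi_k:G\to U(n_k)$ with $\|\pi_k(gh)-\pi_k(g)\pi_k(h)\|_2\to0$ for all $g,h\in G$. We look for homomorphisms $\sigma_k:G\to U(d_k)$, with $d_k\geq n_k$, whose upper left $n_k\times n_k$ corners $\theta_k$ satisfy $\|\theta_k(g)-\pi_k(g)\|_2\to0$ for all $g$. The group is \textbf{Hilbert-Schmidt (HS) stable} if they can always be found with $d_k=n_k$. It is \textbf{flexibly HS-stable} if they can always be found with $d_k/n_k\to1$, and \textbf{very flexibly HS-stable} if they can always be found with no restriction on $d_k$.

Virtually free groups are HS-stable \cite{GS21}. Hadwin and Shulman \cite{HS18} proved that every one-relator group with non-trivial center is stable with respect to II$_1$ factors, and that many of them are HS-stable. The Baumslag-Solitar group $BS(2,3)$ is not HS-stable, for the simple reason that it is hyperlinear and not residually finite. To our knowledge no residually finite one-relator group, and no free-by-cyclic group, was known to be unstable. The following examples are of both kinds.

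\begin{thmx}\label{thm:A}
The one-relator groups
\begin{equation*}
R_q=\la\, s,t \mid s^{-1}t^{2q}s\,t^{-2q-1}\,s^{-1}t^{2q}s\,t^{1-2q}\,\ra,\qquad q\geq1,
\end{equation*}
are pairwise non-isomorphic and have the form $F_{2q+1}\rtimes\Z$. They are residually finite and are not flexibly HS-stable.
\end{thmx}

These groups belong to a family studied by Gardam and Woodhouse \cite{GW19}. Earlier residually finite groups that are not HS-stable came from property (T) or relative property (T) \cite{BL20,ISW20}, from $F_2\times F_2$ \cite{Ioa21}, and from Eckhardt's solvable groups built on $\Z[\frac1p]$ \cite{Eck25}. None of these is available here. A group $F_n\rtimes\Z$ has the Haagerup property and contains neither $F_2\times F_2$ nor $\Z[\frac1p]$.

The obstruction is easiest to see in the following family, where it accounts for every failure of stability. For $\m=(m_1,\dots,m_r)\in\Z^r$ let
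\begin{equation*}
G_\m=\la\, a,b,s_1,\dots,s_r \mid aba^{-1}=b,\ \ as_ia^{-1}=s_ib^{m_i}\ \text{ for }1\leq i\leq r\,\ra=F_{r+1}\rtimes\Z .
\end{equation*}

\begin{thmx}\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item $G_\m$ is HS-stable.
\item $G_\m$ is flexibly HS-stable.
\item All non-zero entries of $\m$ are equal.
\end{enumerate}
In particular Gersten's group $G_{(1,2)}$ \textup{\cite{Ger94}} is not flexibly HS-stable.
\end{thmx}

Stability in permutations behaves differently, since it already fails for $G_{(0)}=F_2\times\Z$ by a theorem of Ioana \cite{Ioa20}.

Permutation stability passes to quotients by finitely generated normal subgroups \cite{BLT19}, so the Rips construction yields small cancellation groups that are not permutation stable. That argument does not carry over to HS-stability. The Heisenberg group over $\Z[\frac1p]$ is HS-stable, while its quotient by a central copy of $\Z$ is not \cite[Theorem 5.11, Corollary 5.12]{ES23}. We show that this can only happen when the normal subgroup maps onto $\Z$.

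\begin{thmx}\label{thm:C}
Let $N\trianglelefteq G$ be a finitely generated subgroup with finite abelianization. If $G$ is HS-stable, or flexibly HS-stable, then so is $G/N$. Consequently there is a finitely presented, torsion-free $C'(1/6)$ group that is not flexibly HS-stable.
\end{thmx}

Such a group is hyperbolic, and it is residually finite by the work of Wise and Agol \cite{Wis04,Ago13}.

Fournier-Facio and Willett recently proved that all finitely generated virtually free-by-cyclic groups are very flexibly HS-stable \cite[Theorem 1.2]{FFW26}. Our examples show that the word ``very'' cannot be removed. They also fail two other weakenings of stability. One is local HS-stability \cite{FFGS25}. The other is operator-HS-stability \cite{Eck25}, which asks for a correction only when the defect tends to zero in operator norm.

\begin{corx}\label{cor:D}
The groups $R_q$, and the groups $G_\m$ for which $\m$ has two distinct non-zero entries, are very flexibly HS-stable. They are not flexibly HS-stable, locally HS-stable or operator-HS-stable.
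\end{corx}

Our method has a parallel in Eckhardt's treatment \cite{Eck25} of $\Z[\frac1p]^2\rtimes\Z$, where $\Z$ acts by a shear. That group has elements satisfying $a^nsa^{-n}=sb^n$ for all $n$. He shows that a finite-dimensional trace which is close to $1$ at $s$ comes mostly from representations in which $b$ is exactly trivial. In other words, a shear turns an estimate for one element into an estimate for all powers of another. His contradiction then comes from divisibility in $\Z[\frac1p]$.

Ours comes from two shears with different slopes. Let $a$ and $b$ act on $\ell^2(\F_p^2)$ as the two coordinate characters, and let the stable letters satisfy their relations up to a scalar close to $1$. We arrange that the centralizer of $a$ acts with spectral gap. In any nearby representation every power $a^n$ is then close to a function $f_n$ of the first coordinate. This use of spectral gap is borrowed from Ioana \cite{Ioa20,Ioa21}, and the use of projective representations goes back to \cite{Voi83,ISW20}. The two shears force $f_n$ to pass a linearity test in the sense of Blum, Luby and Rubinfeld \cite{BLR93}, so $f_n$ is close to a multiple of a character. Distinct characters are orthogonal, which lets us identify this character exactly by induction on $n$. For a suitable $n$ the small scalar error has grown to size about $2$, and we reach a contradiction.

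Theorem \ref{thm:C} also rests on passing from approximate to exact triviality. There a rank estimate takes the place of the shear.

\section{Examples}

Until Section \ref{sec:sc}, $p$ is an odd prime tending to infinity and $\zeta=\exp(2\pi i/p)$. We usually omit $p$ from the notation. For matrices, functions or scalars depending on $p$, we write $X\approx Y$ if $\|X-Y\|_2\to0$ as $p\to\infty$. Functions on a finite set carry the normalized $\ell^2$-norm. The relation $\approx$ is preserved by products of a fixed number of contractions.

The point of the next lemma is the uniformity in $n$.

\begin{lemma}\label{lem:uniform}
Let $\sigma_p:G\to U(d_p)$ be homomorphisms with $d_p\geq p^2$ and $d_p/p^2\to1$. Let $\theta(g)$ be the upper left $p^2\times p^2$ corner of $\sigma_p(g)$.
\begin{enumerate}
\item We have $\theta(gh)\approx\theta(g)\theta(h)$ uniformly in $g,h\in G$.
\item Suppose $s^{-1}as=a'$ in $G$ and $\theta(s)\approx S$, where $S$ is unitary. Then
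\begin{equation*}
S^{-1}\theta(a^n)S\approx\theta\big((a')^n\big)\quad\text{uniformly in }n\in\Z.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:\C^{p^2}\to\C^{d_p}$ be the inclusion. The operator
\begin{equation*}
\theta(gh)-\theta(g)\theta(h)=V^*\sigma_p(g)(1-VV^*)\sigma_p(h)V
\end{equation*}
is a contraction of rank at most $d_p-p^2$, which gives (1). Since $\theta(s^{-1})=\theta(s)^*$, part (2) follows by applying (1) to $s^{-1}a^ns=(a')^n$.
\end{proof}

All of our asymptotic homomorphisms arise in the following way.

\begin{lemma}\label{lem:scalar}
Let $G$ be given by a presentation. For every large $p$ assign a unitary matrix to each generator, so that each relator evaluates to a scalar $\zeta^j$ with $j\in\Z$ independent of $p$. Choose a word for each $g\in G$ and let $\pi_p(g)$ be its value. Then $\pi_p(gh)-\pi_p(g)\pi_p(h)\to0$ in operator norm for all $g,h\in G$. Moreover the difference between $\pi_p(g)$ and the value of any other word for $g$ tends to $0$ in operator norm.
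\end{lemma}

\begin{proof}
A word that is trivial in $G$ is a product of conjugates of relators and their inverses. Its value is therefore a fixed power of $\zeta$, and this tends to $1$.
\end{proof}

\subsection{A matrix model with spectral gap}

Consider the following elements of $\PGL_2(\F_p)$, written as maps of the projective line:
\begin{equation*}
u(z)=z+1,\qquad w(z)=-\frac1z,\qquad v(z)=wuw^{-1}(z)=\frac{z}{1-z}.
\end{equation*}
For $x\in\F_p$ put $v_x=u^xvu^{-x}$. The only fixed point of $v_x$ is $x$, so these elements are distinct.

The elements $u$ and $v$ are the images of the generators $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right]$ of $\SL_2(\Z)$. We use the following consequence of Selberg's theorem \cite[Section 4.4]{Lub94}. There is a constant $C_0$, independent of $p$, such that in every unitary representation of $\la u,v\ra=\operatorname{PSL}_2(\F_p)$, every vector $\xi$ satisfies
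\begin{equation}\label{eq:selberg}
\|\xi-P\xi\|\leq C_0\big(\|u\xi-\xi\|+\|v\xi-\xi\|\big),
\end{equation}
where $P$ is the projection onto the invariant vectors.

Let $\rho$ be the Steinberg representation of $\PGL_2(\F_p)$, acting on the functions on the projective line with sum zero. It has dimension $p$. Its restriction to $\la u,v\ra$ is irreducible because that group acts $2$-transitively. The unnormalized trace of $\rho(g)$ is the number of fixed points of $g$ minus one, so $|\tr_p\rho(g)|\leq1/p$ for $g\neq1$. Hence
\begin{equation}\label{eq:separated}
\|\rho(v_x)-\rho(v_{x'})\|_2^2\geq2-\tfrac2p\geq1\quad\text{for }x\neq x'.
\end{equation}
Since $u$ acts as a $p$-cycle together with a fixed point, each $p$th root of unity is a simple eigenvalue of $\rho(u)$. We identify the space of $\rho$ with $\ell^2(\F_p)$ so that $\rho(u)\delta_y=\zeta^y\delta_y$.

\begin{definition}\label{def:model}
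Let $E_{xx'}$ be the matrix units of $B(\ell^2(\F_p))$. On $\ell^2(\F_p^2)=\ell^2(\F_p)\otimes\ell^2(\F_p)$ define
\begin{equation*}
A=\sum_x\zeta^xE_{xx}\otimes1,\qquad B=1\otimes\rho(u),\qquad B_1=1\otimes\rho(v),\qquad B_2=\sum_xE_{xx}\otimes\rho(v_x).
\end{equation*}
We identify functions of $(x,y)\in\F_p^2$ with diagonal matrices, so that $A=\zeta^x$ and $B=\zeta^y$. Let $\mathcal E$ be the trace preserving conditional expectation onto the algebra of functions of $x$ alone.
\end{definition}

\begin{lemma}\label{lem:gap}
There is a constant $C$, independent of $p$, such that every $X\in M_{p^2}(\C)$ satisfies
\begin{equation*}
\|X-\mathcal E(X)\|_2\leq C\big(\|[X,B]\|_2+\|[X,B_1]\|_2+\|[X,B_2]\|_2\big),
\end{equation*}
where $[X,Y]=XY-YX$.
\end{lemma}

\begin{proof}
Let $\la u,v\ra$ act on $M_{p^2}(\C)$ by conjugation with $1\otimes\rho$. By irreducibility the invariant matrices form $M_p(\C)\otimes1$. Let $Y\otimes1$ be the orthogonal projection of $X$ onto this space. By \eqref{eq:selberg},
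\begin{equation*}
\|X-Y\otimes1\|_2\leq C_0\big(\|[X,B]\|_2+\|[X,B_1]\|_2\big).
\end{equation*}
The matrix $\mathcal E(X)$ is the diagonal part of $Y\otimes1$. By \eqref{eq:separated},
\begin{align*}
\|Y\otimes1-\mathcal E(X)\|_2^2&=\frac1p\sum_{x\neq x'}|Y_{xx'}|^2\\
&\leq\frac1p\sum_{x,x'}|Y_{xx'}|^2\,\|\rho(v_{x'})-\rho(v_x)\|_2^2=\|[Y\otimes1,B_2]\|_2^2 .
\end{align*}
Finally $\|[Y\otimes1,B_2]\|_2\leq\|[X,B_2]\|_2+2\|X-Y\otimes1\|_2$. So we may take $C=3C_0+1$.
\end{proof}

\subsection{Two shears and a linearity test}

For $\varphi:\F_p\to\C$ write $\varphi(x)=\sum_k\widehat\varphi(k)\zeta^{kx}$, so that $\|\varphi\|_2^2=\sum_k|\widehat\varphi(k)|^2$. The next lemma is the usual Fourier analysis of the linearity test \cite{BCHKS96}, with attention paid to the phase.

\begin{lemma}\label{lem:BLR}
Let $m_1,m_2\in\F_p$ be distinct and non-zero. Let $e_1,e_2\in\F_p$ and put $e=m_2e_1-m_1e_2$. Let $\varphi_1,\varphi_2,\varphi_3:\F_p\to\C$ have $2$-norm at most $1$, and put
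\begin{equation*}
\Lambda=\frac1{p^2}\sum_{x,y}\varphi_1(x+m_1y+e_1)\,\varphi_2(x+m_2y+e_2)\,\overline{\varphi_3(x)}.
\end{equation*}
If $|\Lambda-1|\leq\varepsilon\leq1$, then there is $\ell\in\F_p$ with
\begin{equation*}
\Big|\,\widehat\varphi_1(m_2\ell)\,\widehat\varphi_2(-m_1\ell)\,\overline{\widehat\varphi_3((m_2-m_1)\ell)}\,\zeta^{e\ell}-1\Big|\leq\varepsilon+\sqrt{2\varepsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
Expand the three functions in characters. A triple of frequencies $(k_1,k_2,k_3)$ survives the averaging exactly when $m_1k_1+m_2k_2=0$ and $k_1+k_2=k_3$. Hence
\begin{equation}\label{eq:fourier}
\Lambda=\sum_{\ell\in\F_p}\widehat\varphi_1(m_2\ell)\,\widehat\varphi_2(-m_1\ell)\,\overline{\widehat\varphi_3((m_2-m_1)\ell)}\,\zeta^{e\ell}.
\end{equation}
Multiplication by each of $m_2$, $-m_1$ and $m_2-m_1$ permutes $\F_p$. So the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
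\sum_\ell|\widehat\varphi_2(-m_1\ell)|\,|\widehat\varphi_3((m_2-m_1)\ell)|\leq1 .
\end{equation}
It follows that $|\widehat\varphi_1(m_2\ell)|\geq1-\varepsilon$ for some $\ell$. Every other coefficient of $\varphi_1$ then has modulus at most $\sqrt{2\varepsilon}$. By \eqref{eq:CS} the other terms of \eqref{eq:fourier} contribute at most $\sqrt{2\varepsilon}$ in total.
\end{proof}

The instability assertions in Theorems \ref{thm:A} and \ref{thm:B} both follow from the next theorem.

\begin{theorem}\label{thm:main}
Let $m_1,m_2$ be distinct non-zero integers, and let $e_1,e_2$ be integers with $e=m_2e_1-m_1e_2\neq0$. Let $G$ be a group with elements $a,b,s_1,s_2$ satisfying
\begin{equation*}
ab=ba\quad\text{and}\quad as_ia^{-1}=s_ib^{m_i}\quad\text{for }i=1,2.
\end{equation*}
For each large $p$ let $S_1,S_2\in U(p^2)$ satisfy
\begin{equation}\label{eq:S}
S_i^{-1}AS_i=\zeta^{e_i}AB^{m_i}\quad\text{and}\quad S_iBS_i^{-1}=B_i\quad\text{for }i=1,2.
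\end{equation}
Then there are no homomorphisms $\sigma_p:G\to U(d_p)$, with $d_p\geq p^2$ and $d_p/p^2\to1$, whose corners satisfy
\begin{equation*}
\theta(a)\approx A,\qquad\theta(b)\approx B,\qquad\theta(s_1)\approx S_1,\qquad\theta(s_2)\approx S_2 .
\end{equation*}
\end{theorem}

\begin{proof}
Suppose such homomorphisms exist. We only consider primes that do not divide $m_1m_2(m_2-m_1)e$. Every approximation below is uniform in $n,n'\in\Z$.

The element $b$ commutes with $s_i^{-1}as_i=ab^{m_i}$, so $a$ commutes with $b$, $s_1bs_1^{-1}$ and $s_2bs_2^{-1}$. By Lemma \ref{lem:uniform}(1) and \eqref{eq:S} we have $\theta(s_ibs_i^{-1})\approx B_i$. Lemma \ref{lem:uniform}(2) now gives
\begin{equation*}
[\theta(a^n),B]\approx0,\qquad[\theta(a^n),B_1]\approx0,\qquad[\theta(a^n),B_2]\approx0 .
\end{equation*}
Put $f_n=\mathcal E(\theta(a^n))$, a function of $x$ bounded by $1$. Then $\theta(a^n)\approx f_n$ by Lemma \ref{lem:gap}. Consequently
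\begin{equation}\label{eq:mult}
f_nf_{n'}\approx f_{n+n'}\qquad\text{and}\qquad f_{m_2}\approx A^{m_2}=\zeta^{m_2x}.
\end{equation}
Since $f_0=1$ and $f_{-n}=\overline{f_n}$, we also have $|f_n|^2\approx1$.

Next we use the shears. By \eqref{eq:S}, the map $X\mapsto S_i^{-1}XS_i$ sends $\zeta^x$ to $\zeta^{x+m_iy+e_i}$. It therefore sends any function $f(x)$ to $f(x+m_iy+e_i)$. By Lemma \ref{lem:uniform}(2),
\begin{equation*}
\theta\big((ab^{m_i})^n\big)\approx f_n(x+m_iy+e_i).
\end{equation*}
Apply this to the identity
\begin{equation*}
(ab^{m_1})^{m_2n}\,(ab^{m_2})^{-m_1n}=a^{(m_2-m_1)n}.
\end{equation*}
We obtain, as functions on $\F_p^2$,
\begin{equation}\label{eq:test}
f_{m_2n}(x+m_1y+e_1)\,f_{-m_1n}(x+m_2y+e_2)\approx f_{(m_2-m_1)n}(x).
\end{equation}

Because $|f_{(m_2-m_1)n}|^2\approx1$, the three functions in \eqref{eq:test} have $\Lambda\approx1$ in Lemma \ref{lem:BLR}. That lemma provides $\ell_n\in\F_p$ for which the numbers
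\begin{equation*}
\alpha_n=\widehat f_{m_2n}(m_2\ell_n),\qquad\beta_n=\widehat f_{-m_1n}(-m_1\ell_n),\qquad\gamma_n=\widehat f_{(m_2-m_1)n}\big((m_2-m_1)\ell_n\big)
\end{equation*}
satisfy
\begin{equation}\label{eq:phase}
\alpha_n\beta_n\overline{\gamma_n}\,\zeta^{e\ell_n}\approx1 .
\end{equation}
Each of the three numbers has modulus at most $1$, so each has modulus $\approx1$. By Parseval's identity,
\begin{equation}\label{eq:chars}
f_{m_2n}\approx\alpha_n\zeta^{m_2\ell_nx},\qquad f_{-m_1n}\approx\beta_n\zeta^{-m_1\ell_nx},\qquad f_{(m_2-m_1)n}\approx\gamma_n\zeta^{(m_2-m_1)\ell_nx}.
\end{equation}
By \eqref{eq:mult} the product of the first two functions is $\approx$ the third, so $\alpha_n\beta_n\approx\gamma_n$. Comparing with \eqref{eq:phase} gives
\begin{equation}\label{eq:small}
\sup_{n\in\Z}|\zeta^{e\ell_n}-1|\to0\quad\text{as }p\to\infty.
\end{equation}

On the other hand, \eqref{eq:mult} and \eqref{eq:chars} give
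\begin{equation*}
\alpha_{n+1}\zeta^{m_2\ell_{n+1}x}\approx f_{m_2(n+1)}\approx f_{m_2n}f_{m_2}\approx\alpha_n\zeta^{m_2(\ell_n+1)x}.
\end{equation*}
Distinct characters are orthogonal and $|\alpha_n|\approx1$. So once $p$ is large, the equality $\ell_{n+1}=\ell_n+1$ holds exactly for every $n$. Then $e\ell_n$ takes every value in $\F_p$, including $(p-1)/2$. This contradicts \eqref{eq:small}.
\end{proof}

\subsection{Stable and unstable free-by-cyclic groups}

For $m,e\in\Z$ let $L_{m,e}$ be the unitary on $\ell^2(\F_p^2)$ given by $L_{m,e}\delta_{(x,y)}=\delta_{(x+my+e,\,y)}$. If $W$ is a unitary commuting with $A$, then $S=WL_{m,e}$ satisfies
\begin{equation}\label{eq:WL}
S^{-1}AS=\zeta^eAB^m\qquad\text{and}\qquad SBS^{-1}=WBW^{-1}.
\end{equation}
We will use
\begin{equation*}
W_1=1\otimes\rho(w)\qquad\text{and}\qquad W_2=\sum_xE_{xx}\otimes\rho(u^xw).
\end{equation*}
Both commute with $A$, and $W_iBW_i^{-1}=B_i$.

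\begin{proof}[Proof of Theorem \ref{thm:B}]
It is clear that (1) implies (2).

Suppose (3) fails. After reordering, $m_1$ and $m_2$ are distinct and non-zero. Assign $A$ to $a$ and $B$ to $b$, and assign to the generators $s_i$ the unitaries
\begin{equation*}
S_1=W_1L_{m_1,1},\qquad S_2=W_2L_{m_2,0},\qquad S_i=L_{m_i,0}\quad(i\geq3).
\end{equation*}
By \eqref{eq:WL} every relator evaluates to a fixed power of $\zeta$, so Lemma \ref{lem:scalar} gives an asymptotic homomorphism. Theorem \ref{thm:main} applies with $(e_1,e_2)=(1,0)$ and $e=m_2$. Hence (2) fails.

Now assume (3), and choose $m\neq0$ with every $m_i\in\{0,m\}$. Let $\pi_k:G_\m\to U(n_k)$ be an asymptotic homomorphism. Put
\begin{equation*}
\delta_k=\inf_\sigma\,\max_g\|\pi_k(g)-\sigma(g)\|_2,
\end{equation*}
where $\sigma$ runs over the homomorphisms $G_\m\to U(n_k)$ and $g$ runs over the generators. It suffices to show that $\lim_\omega\delta_k=0$ for every free ultrafilter $\omega$. Let $\phi$ be the homomorphism that $(\pi_k)$ induces into the unitary group of the tracial ultraproduct $\prod_\omega M_{n_k}(\C)$, which is a von Neumann algebra.

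Fix $K\geq1$. Choose a Borel function $h:\T\to[-\pi/K,\pi/K]$ such that $\kappa(z)=z\exp(ih(z))$ is always a $K$th root of unity. Put $U=\phi(a)$ and $V=\phi(ab^m)$, and define
\begin{equation*}
\phi'(a)=\kappa(U),\qquad\phi'(b)=\phi(b)\exp\Big(\frac im\big(h(V)-h(U)\big)\Big),\qquad\phi'(s_i)=\phi(s_i).
\end{equation*}
The first two unitaries commute, and $\phi'(a)\phi'(b)^m=\kappa(V)$. The unitary $\phi(s_i)^{-1}U\phi(s_i)$ equals $U$ if $m_i=0$ and $V$ if $m_i=m$. Applying $\kappa$ to these equalities shows that $\phi'$ defines a homomorphism of $G_\m$. It differs from $\phi$ by at most $2\pi/K$ on each generator.

The homomorphism $\phi'$ kills $a^K$ and $b^{mK}$. In the finite group $\la a,b\mid aba^{-1}b^{-1},\,a^K,\,b^{mK}\ra$ both $a$ and $ab^m$ have order $K$. So $\phi'$ factors through a multiple HNN extension of a finite group, which is finitely generated and virtually free. Such groups are HS-stable \cite{GS21}, so $\phi'$ is induced by homomorphisms into $U(n_k)$. Thus $\lim_\omega\delta_k\leq2\pi/K$. As $K$ was arbitrary, (1) holds.
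\end{proof}

\subsection{Residually finite one-relator groups that are not HS-stable}

An automorphism that inverts $b$ exchanges the shears of slopes $1$ and $-1$. This lets us encode both of them in a single relator.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $b=s^{-1}t^{2q}st^{-2q}$. The relator of $R_q$ is conjugate to $tbt^{-1}b$, so
\begin{equation}\label{eq:Rq}
R_q=\la\, b,s,t\mid tbt^{-1}=b^{-1},\ \ t^{2q}st^{-2q}=sb\,\ra .
\end{equation}
Introduce the generators $c_i=t^ist^{-i}$ for $0\leq i<2q$. Then $R_q$ is the semidirect product of the free group on $b,c_0,\dots,c_{2q-1}$ by the automorphism
\begin{equation*}
b\mapsto b^{-1},\qquad c_0\mapsto c_1\mapsto\cdots\mapsto c_{2q-1}\mapsto c_0b .
\end{equation*}
It is therefore residually finite \cite{Bau71}. In the free class $2$ nilpotent group on $s$ and $t$, the relator equals $b^2$, which is the $4q$th power of a generator of the commutator subgroup. So the second lower central quotient of $R_q$ is cyclic of order $4q$, and the groups are pairwise non-isomorphic.

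Let $\iota(z)=-z$, an element of $\PGL_2(\F_p)$. Then $\iota u\iota=u^{-1}$ and $\iota v\iota=v^{-1}$. In particular each $u^x\iota$ is an involution that inverts $u$. For $p>2q$ define
\begin{equation*}
T=\sum_x\zeta^{x/(2q)}E_{xx}\otimes\rho(u^x\iota)\qquad\text{and}\qquad S_1=W_1L_{1,1},
\end{equation*}
where $x/(2q)$ is computed in $\F_p$. Then
\begin{equation*}
T^{2q}=A,\qquad TBT^{-1}=B^{-1},\qquad S_1^{-1}AS_1=\zeta AB,\qquad S_1BS_1^{-1}=B_1 .
\end{equation*}
By Lemma \ref{lem:scalar} and \eqref{eq:Rq}, the assignment $(b,s,t)\mapsto(B,S_1,T)$ gives an asymptotic homomorphism of $R_q$.

The elements $a=t^{2q}$, $b$, $s_1=s$ and $s_2=tst^{-1}$ satisfy the relations of Theorem \ref{thm:main} with $(m_1,m_2)=(1,-1)$. The unitary $S_2=TS_1T^{-1}$ satisfies
\begin{equation*}
S_2^{-1}AS_2=T(\zeta AB)T^{-1}=\zeta AB^{-1}
\end{equation*}
and
\begin{equation*}
S_2BS_2^{-1}=TB_1^{-1}T^{-1}=\sum_xE_{xx}\otimes\rho(u^x\iota v^{-1}\iota u^{-x})=B_2 .
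\end{equation*}
So \eqref{eq:S} holds with $e_1=e_2=1$, and $e=-2$. By Theorem \ref{thm:main}, $R_q$ is not flexibly HS-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
All of these groups are free-by-cyclic, so they are very flexibly HS-stable by \cite[Theorem 1.2]{FFW26}. They are not flexibly HS-stable by Theorems \ref{thm:A} and \ref{thm:B}. They are not locally HS-stable, because for finitely presented groups that property is equivalent to HS-stability \cite[Lemma 3.11]{FFGS25}. Finally, the asymptotic homomorphisms used above come from Lemma \ref{lem:scalar}, so their defect tends to zero in operator norm.
\end{proof}

\subsection{Small cancellation groups that are not HS-stable}\label{sec:sc}

A torsion-free hyperbolic group contains no shears. For such groups we obtain exact triviality from the following lemma.

\begin{lemma}\label{lem:rank}
Let $N$ be a finitely generated group with finite abelianization. Let $\sigma_k:N\to U(d_k)$ be homomorphisms with $\|\sigma_k(g)-1\|_2\to0$ for all $g\in N$. If $P_k$ is the projection onto the $N$-invariant vectors, then $\tr_{d_k}(P_k)\to1$.
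\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ generate $N$, and let $M$ be the exponent of its abelianization. For each $i$ there is a word, trivial in $N$, with exponent sum $M$ in $g_i$ and exponent sum $0$ in the other generators. Let $D_{ij}\in\Z[N]$ be the Fox derivatives of this word. Then
\begin{equation*}
\sum_jD_{ij}(g_j-1)=0\quad\text{in }\Z[N],
\end{equation*}
and the sum of the coefficients of $D_{ij}$ is $M$ if $i=j$ and $0$ otherwise.

Put $Z_k=\big(\sigma_k(D_{ij})\big)_{i,j}\in M_{rd_k}(\C)$. By hypothesis $\|Z_k-M\|_2\to0$. If $Q_k$ is the projection onto $\ker Z_k$, then
\begin{equation*}
M^2\tr_{rd_k}(Q_k)=\|(Z_k-M)Q_k\|_2^2\leq\|Z_k-M\|_2^2\to0 .
\end{equation*}
The linear map $\xi\mapsto\big((\sigma_k(g_j)-1)\xi\big)_j$ takes values in $\ker Z_k$, and its kernel is the range of $P_k$. Hence $1-\tr_{d_k}(P_k)\leq r\tr_{rd_k}(Q_k)\to0$.
\end{proof}

We also need a well-known variant of the Rips construction \cite{Rip82}, and we include the short proof.

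\begin{lemma}\label{lem:rips}
Every finitely presented group $Q$ is isomorphic to $G/N$, where $G$ is a finitely presented torsion-free $C'(1/6)$ group and $N$ is finitely generated and perfect.
\end{lemma}

\begin{proof}
Take a finite presentation of $Q$ with generators $x_i$ and non-empty cyclically reduced relators. Add two generators $y_1,y_2$. Let $h_1,\dots,h_M$ be the list consisting of the relators of $Q$, the words $x_iy_jx_i^{-1}$ and $x_i^{-1}y_jx_i$, and the letters $y_1,y_2$. For a large integer $L$, define $G$ by the cyclic reductions of the relators
\begin{equation*}
h_l\prod_{n=lL+1}^{(l+1)L}y_1y_2^ny_1^{-1}y_2^{-n},\qquad1\leq l\leq M.
\end{equation*}
These relators show that $N=\la y_1,y_2\ra$ is normal and perfect, and that $G/N\cong Q$.

For $n>L$, the word $y_1y_2^ny_1^{-1}$ occurs at most once among the cyclic relators and their inverses. So no relator is a proper power, and no piece contains such a word or its inverse. Pieces therefore have length $O(L)$, while the relators have length at least $L^2$. For large $L$ the presentation is $C'(1/6)$, and $G$ is torsion-free because no relator is a proper power.
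\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\pi_k:G/N\to U(n_k)$ be an asymptotic homomorphism, and regard it as one of $G$. Correct it to homomorphisms $\sigma_k:G\to U(d_k)$, with $d_k=n_k$ or $d_k/n_k\to1$ according to the hypothesis. For $g\in N$ we have $\tr_{d_k}\sigma_k(g)\to1$, and so $\|\sigma_k(g)-1\|_2\to0$.

Let $P_k$ be as in Lemma \ref{lem:rank}. Since $N$ is normal, $P_k$ commutes with $\sigma_k(G)$. Thus
\begin{equation*}
\sigma_k'(g)=\sigma_k(g)P_k+(1-P_k)
\end{equation*}
defines a homomorphism $G/N\to U(d_k)$. It satisfies
\begin{equation*}
\|\sigma_k'(g)-\sigma_k(g)\|_2\leq2\tr_{d_k}(1-P_k)^{1/2}\to0,
\end{equation*}
so $\sigma_k'$ corrects $\pi_k$. This proves the first assertion. For the second, apply Lemma \ref{lem:rips} to $Q=R_1$ and use Theorem \ref{thm:A}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} uses three pairwise independent elements $a$, $ab^{m_1}$ and $ab^{m_2}$ of a copy of $\Z^2$, each with non-amenable centralizer. The proof of Theorem \ref{thm:B} shows why two such elements are not enough: their spectra can be rounded independently. Our results do not decide HS-stability for hyperbolic free-by-cyclic groups, for one-relator groups with torsion, or for $3$-manifold groups in general.
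\end{remark}

\end{document}
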